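\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\maj}{maj}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mn}{\mathbb{M}_n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
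\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\one}{\mathbf{1}}

\title{Matrix Points and \'Etale Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_n(X)$ be the scheme of $n$-by-$n$ matrix points of a quasi-projective scheme $X$ over a field. Asvin G, Huang, Jiang and Wei conjectured that $C_n(X)$ always has the same rational $\ell$-adic cohomology as its semi-simple counterpart $S_n(X)$. We prove this conjecture, show that the comparison holds integrally exactly when $\ell>n$, and lift it to Voevodsky motives. We then find the statement that is true at all primes: up to homotopy, $C_n(X)$ is the colimit of the Weil restrictions of $X$ along all \'etale subalgebras of the matrix algebra, whereas $S_n(X)$ uses only the maximal ones. The last section proves this for cohomology theories represented by motivic spectra.
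\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: Weil restriction along a matrix algebra}
Let $k$ be a field of characteristic $p\ge 0$, let $X$ be a quasi-projective $k$-scheme, and let $n\geq 1$. The scheme $C_n(X)$ classifies sheaves $M$ of length $n$ on $X$ with a basis of $\Gamma(X,M)$. When $X=\Spec R$, its $k$-points are the algebra homomorphisms $R\to \Mn(k)$. One may therefore regard it as the Weil restriction of $X$ along $k\subset \Mn(k)$.

This point of view is developed by Asvin G, Huang, Jiang and Wei in \cite{GHJW}. Write $\T_n\subset\GL_n$ for the diagonal torus, $\N_n$ for its normalizer and $\fS_n$ for the symmetric group. They consider the map
\[
\sigma\colon S_n(X)=(X^n\times \GL_n/\T_n)/\fS_n\longrightarrow C_n(X),
\]
which places $n$ independent lines of $k^n$ at $n$ points of $X$. Their main theorem \cite[Theorem 1.2]{GHJW} says that $\sigma$ is an isomorphism on $\Q_\ell$-cohomology, provided that $p=0$ or that the local rings of $X$ satisfy a homogeneity condition. They conjecture that this proviso is unnecessary.

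We prove the conjecture. We also address the question that comes next: what replaces $S_n(X)$ when torsion is taken into account?

\subsection{An \'Etale Counterpart of $C_n(X)$}
Unless stated otherwise, schemes are separated and of finite type over $k$. An \emph{\'etale subalgebra} of $\Mn(\cO_B)$ is a commutative unital subalgebra which is a subbundle and is finite \'etale over the scheme $B$. \'Etale locally, one of rank $j$ consists of the endomorphisms acting by scalars on the summands of a decomposition $\cO_B^n=V_1\oplus\dots\oplus V_j$ into bundles of positive rank.

\begin{definition}
Let $J$ be a nonempty subset of $[n]=\{1,\dots,n\}$. A $B$-point of $S_J(X)$ consists of an increasing chain $(A_j)_{j\in J}$ of \'etale subalgebras of $\Mn(\cO_B)$, with $A_j$ of rank $j$, and a $k$-morphism $x\colon \Spec A_{\min J}\to X$. We put $S_\emptyset(X)=C_n(X)$.
\end{definition}

For $\emptyset\ne J'\subset J$ there is a map $S_J(X)\to S_{J'}(X)$, which shortens the chain and composes $x$ with $\Spec A_{\min J'}\to\Spec A_{\min J}$. There is also a map $S_J(X)\to C_n(X)$, which pushes the $A_{\min J}$-module $\cO_B^n$ forward along $x$. These maps form a commutative $n$-cube, and $\sigma$ is its edge $S_{\{n\}}(X)\to S_\emptyset(X)$. For $J\neq\emptyset$, the scheme $S_J(X)$ is a family of ordinary Weil restrictions of $X$ over a union of homogeneous spaces; see \eqref{eq:components}. In particular it is smooth if $X$ is.

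\begin{example}\label{ex:two}
For $n=2$ the cube is the square
\[
\begin{tikzcd}
X\times \GL_2/\N_2 \ar[r]\ar[d] & S_2(X)\ar[d,"\sigma"]\\
X\ar[r,"\text{scalars}"] & C_2(X).
\end{tikzcd}
\]
\end{example}

\subsection{Main Results}
Throughout, $\ell$ is a prime different from $p$, and $H^*(Y,\Lambda)$ denotes the \'etale cohomology of $Y_{\bar k}$.

\begin{theorem}\label{thm:main}
Let $X$ be a nonempty quasi-projective scheme over any field, and consider
\[
\sigma^*\colon H^*(C_n(X),\Lambda)\longrightarrow H^*(S_n(X),\Lambda).
\]
\begin{enumerate}
\item For $\Lambda=\Q_\ell$, this map is an isomorphism.
\item For $\Lambda=\Z_\ell$ or $\F_\ell$, it is an isomorphism if and only if $\ell>n$.
\end{enumerate}
\end{theorem}

Our arguments use only the following formal properties of cohomology. Limits are always homotopy limits.

\begin{definition}
A \emph{cohomology theory over} a scheme $B$ is a contravariant functor $F$ from $B$-schemes to an $\infty$-category with limits (for instance complexes, spectra or spaces) such that:
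\begin{itemize}
\item[(A1)] $F(Y)\to F(Y\times\A^1)$ is an equivalence.
\item[(A2)] $F(\emptyset)$ is final, and $F(U\cup V)\simeq F(U)\times_{F(U\cap V)}F(V)$ for open $U,V\subset Y$.
\item[(A3)] If $g\colon Y'\to Y$ is proper and is an isomorphism outside a closed subscheme $Z\subset Y$, then $F(Y)\simeq F(Y')\times_{F(g^{-1}Z)}F(Z)$.
\end{itemize}
We sometimes impose one more condition:
\begin{itemize}
\item[(A4)] $F$ satisfies \v{C}ech descent for finite locally free surjections of degree $\le n$.
\end{itemize}
\end{definition}

The first step is the local form of the conjecture, \cite[Conjecture 2.4]{GHJW}, where the residue field is understood to be $k$.

\begin{theorem}\label{thm:artin}
Let $R$ be an Artinian local $k$-algebra with residue field $k$. Then $F(\Spec k)\to F(C_n(\Spec R))$ is an equivalence for every cohomology theory $F$ over $k$. In particular $C_n(\Spec R)$ has the $\Z_\ell$-cohomology of a point for every $\ell\ne p$.
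\end{theorem}

At the primes $\ell\le n$, the edge $\sigma$ has to be replaced by the whole cube.

\begin{theorem}\label{thm:cube}
Let $F$ be a cohomology theory over $\Sym^nX$ satisfying \textup{(A4)}. Then
\begin{equation}\label{eq:cube}
F(C_n(X))\longrightarrow \lim_{\emptyset\ne J\subset[n]}F(S_J(X))
\end{equation}
is an equivalence. In particular, for every $\ell\neq p$ and $\Lambda=\Z_\ell$ or $\F_\ell$ there is a spectral sequence
\[
E_1^{ab}=\bigoplus_{|J|=a+1}H^b(S_J(X),\Lambda)\ \Longrightarrow\ H^{a+b}(C_n(X),\Lambda).
\]
\end{theorem}

This gives the Weil restriction heuristic an exact form: the points of $X$ with values in $\Mn$ are glued, up to homotopy, from its points with values in \'etale subalgebras of $\Mn$. For example, the square of Example \ref{ex:two} has a Mayer--Vietoris sequence in integral cohomology.

Once $n!$ is inverted there is a closed formula, which lifts the formula for Betti numbers in \cite[Theorem 1.3]{GHJW} to motives.

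\begin{theorem}\label{thm:motive}
Let $k$ be perfect of exponential characteristic $e$, and let $\Lambda=\Z[1/(e\cdot n!)]$. Then $M(\sigma)$ is an isomorphism in Voevodsky's category $\DM(k,\Lambda)$, and
\[
M(C_n(X))\cong\bigoplus_{\lambda\vdash n}\ \bigoplus_{\tau}\ \mathbb S_\lambda(M(X))(\maj\tau)[2\maj\tau].
\]
Here $\mathbb S_\lambda$ is the Schur functor, $\tau$ runs over the standard tableaux of shape $\lambda$, and $\maj$ is the major index.
\end{theorem}

\subsection{A Stable Motivic Version}
Integral motivic cohomology and homotopy $K$-theory do not satisfy (A4). A second argument handles such theories. Let $\SH$ denote the stable motivic homotopy category.

\begin{theorem}\label{thm:stable}
Let $P\in\SH(\Sym^nX)$. If $0<p\le n$, assume that $p$ acts invertibly on $P$. Then \eqref{eq:cube} is an equivalence for the theory which sends $f\colon Y\to\Sym^nX$ to $f_*f^*P$.
\end{theorem}

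For example, if $X$ is smooth and $n!$ is invertible in $k$, then the homotopy $K$-theory of the usually singular scheme $C_n(X)$ is a finite limit of $K$-theory spectra of smooth schemes:
\[
\KH(C_n(X))\simeq\lim_{\emptyset\ne J\subset[n]}K(S_J(X)).
\]
Neither (A4) in Theorem \ref{thm:cube} nor the assumption on $p$ in Theorem \ref{thm:stable} can be dropped; see Remarks \ref{rem:A4} and \ref{rem:p}.

\subsection{Context and Related Works}
The closest earlier work is \cite{GHJW}. There the $\ell$-adic case of Theorem \ref{thm:artin} is obtained from a grading of $R$ or, in characteristic zero, from Neeman's analytic retraction \cite{Nee}. We use instead the filtration of each module by powers of the maximal ideal. This is modelled on the Kempf--Hesselink stratification of a nullcone and the desingularizations of its strata \cite{Hes}.

For commuting tuples in a compact Lie group, the analogue of $\sigma$ was studied by Baird \cite{Bai}, who proved the comparison away from the order of the Weyl group. Kishimoto and Takeda \cite{KT} detect torsion in those spaces using a different homotopy colimit. For a smooth projective curve, the rational cohomology of the stack $\Coh_n(X)=[C_n(X)/\GL_n]$ goes back to Laumon and Heinloth \cite{Lau,Hei}, and its rational motive was computed by Hoskins and Pepin Lehalleur \cite{HPL}. We borrow from these works the use of flags of subsheaves, but we need neither smoothness nor smallness.

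Theorem \ref{thm:cube} has a topological precedent in Segal's model of connective $K$-homology. Arone, Barnea and Schlank \cite{ABS} show that the space of $*$-homomorphisms from the functions on a finite complex to $\Mn(\mathbb C)$ is Kan extended from finite sets, and they study it through complexes of direct sum decompositions. All modules in that setting are semi-simple.

The proof in \cite{GHJW} passes from fibers to total spaces through a base change theorem. That theorem is proved by approximation with Quot schemes, an idea of Kinjo (see also \cite{Kin}). We need base change only for Theorem \ref{thm:stable}. There we use the same Quot scheme, with a retraction in place of the approximation.

\subsection{Outline}
Section \ref{sec:proof} contains the geometry and proves Theorems \ref{thm:artin} and \ref{thm:cube}. Section \ref{sec:comb} deduces Theorems \ref{thm:main} and \ref{thm:motive} and some consequences. Section \ref{sec:stable} proves Theorem \ref{thm:stable}.

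\section{The proof}\label{sec:proof}

\subsection{The Relative Picture}
Put $Q=\Sym^nX$. Its geometric points are the effective zero-cycles of degree $n$. The norm map \cite[XVII, 6.3]{SGA4} gives a morphism $C_n(X)\to Q$ sending a sheaf to its support cycle; see also \cite{FR}. Thus the whole cube lies over $Q$, and for a $Q$-scheme $B$ we write $S_J(X)_B=S_J(X)\times_QB$. The open subsets $\Sym^nU$, with $U\subset X$ affine open, cover $Q$, and the preimage of $\Sym^nU$ in $S_J(X)$ is $S_J(U)$.

Let $J\ne\emptyset$ and $r=\min J$. \'Etale locally, a chain $(A_j)_{j\in J}$ is given by a decomposition $\cO^n=V_1\oplus\dots\oplus V_s$, with $s=\max J$, and a chain of partitions of the set of summands. Sorting by combinatorial type gives a finite decomposition
\begin{equation}\label{eq:components}
S_J(X)=\coprod\,(X^r\times\GL_n/L)/W .
\end{equation}
Here $L=\prod_a\GL_{n_a}$ with $n_a=\operatorname{rk}V_a$, and $W\subset\fS_s$ is the group of permutations preserving the ranks $n_a$ and each of the partitions. It acts freely on $\GL_n/L$ by relabelling the summands, and it permutes the factors of $X^r$. The map to $Q$ is induced by a finite $W$-invariant map $X^r\to Q$ of the form $(x_i)\mapsto\sum m_i[x_i]$.

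We call a $B$-morphism a \emph{weak equivalence over $B$} if every cohomology theory over $B$ inverts it. Condition (A4) plays no role in this definition. We call $Y\to B$ \emph{contractible} if it is a weak equivalence over $B$. The following facts will be used freely.
\begin{enumerate}
\item[(a)] The map $Y_{\mathrm{red}}\to Y$ is a weak equivalence, by (A3) with $Y'=\emptyset$. So we may give closed subsets their reduced structure, and in (A3) it is enough that $g$ be an isomorphism on reduced schemes outside $Z$.
\item[(b)] Given $B'\to B$, a weak equivalence over $B'$ is one over $B$. A weak equivalence over $B$ pulls back to one over $B'$, because $F(-\times_BB')$ is a theory over $B$ when $F$ is a theory over $B'$. Hence contractible maps are stable under composition and base change.
\item[(c)] By (A2), contractibility is Zariski local on the target.
\item[(d)] By (A1), a map $f\colon Y\to B$ is contractible if it has a section $s$ and there is a $B$-morphism $h\colon\A^1\times Y\to Y$ with $h_1=\mathrm{id}$ and $h_0=sf$.
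\end{enumerate}

\subsection{Removing Nilpotents}
In this subsection $X=\Spec R$ is affine, $B$ is an affine scheme, and $Y\subset C_n(X)\times B$ is a closed $\GL_n$-stable subset.

Let $\Fl$ be the variety of flags $k^n=F^0\supset F^1\supset\dots\supset F^r=0$ of some fixed dimensions, with repetitions allowed, and put $\gr^i=F^{i-1}/F^i$. Let $\Gr$ classify such a flag together with an $R$-module structure on each $\gr^i$. It is a Zariski locally trivial bundle over $\Fl$ with fiber $\prod_iC_{\dim\gr^i}(X)$. We define:
\begin{itemize}
\item $\Fil(Y)\subset Y\times\Fl$, the closed subset where the flag consists of submodules;
\item $\Gr(Y)\subset\Gr\times B$, the subset where $\bigoplus_i\gr^i$, with any basis, lies in $Y$.
\end{itemize}

\begin{lemma}\label{lem:gr}
The subset $\Gr(Y)$ is closed, and passing to the associated graded module defines a contractible map $\Fil(Y)\to\Gr(Y)$.
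\end{lemma}

\begin{proof}
We may work over an open subset of $\Fl$ on which the flag splits, say $F^i=\bigoplus_{j>i}V_j$. Using $V_i\cong\gr^i$, the direct sum defines a morphism $s$ from $\Gr\times B$ to $C_n(X)\times B\times\Fl$. We have $\Gr(Y)=s^{-1}\Fil(Y)$, which is closed.

A module structure preserving the flag is block triangular, with blocks $V_i\to V_j$ for $j\ge i$. Let $h_t$ multiply the block $V_i\to V_j$ by $t^{j-i}$. For $t\neq0$ this is conjugation by the automorphism acting as $t^i$ on $V_i$. Since $Y$ is closed and $\GL_n$-stable, we obtain a morphism $h\colon\A^1\times\Fil(Y)\to\Fil(Y)$. It does not change the flag or the graded pieces, and $h_1=\mathrm{id}$, $h_0=s\circ\gr$. Hence $\gr$ maps $\Fil(Y)$ to $\Gr(Y)$, and (d) applies.
\end{proof}

\begin{proposition}\label{prop:nil}
Let $I\subset R\otimes\cO(B)$ be an ideal which acts nilpotently on the module $M$ at every geometric point of $Y$. Let $Y_0\subset Y$ be the locus where $IM=0$. Then $Y_0\to Y$ is a weak equivalence over $B$.
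\end{proposition}

\begin{proof}
We have $I^nM=0$ at each geometric point. Put
\[
\nu(M)=\sum_{i\ge1}\dim I^iM,\qquad Y_m=\{\nu\le m\}\subset Y .
\]
After choosing generators of $I^i$, the number $\dim I^iM$ is the rank of a map of vector bundles on $Y$, so it is lower semicontinuous. Hence the $Y_m$ form a finite filtration of $Y$ by closed $\GL_n$-stable subsets, beginning with $Y_0$. It suffices to show that $Y_{m-1}\to Y_m$ is a weak equivalence for $m\geq1$.

Apply the constructions above to the disjoint union of all flag varieties with $r=n$ and $\sum_{i\geq1}\dim F^i=m$. Let $\widetilde Y\subset\Fil(Y)$ be the preimage of $\Gr(Y_0)$. It consists of the points of $Y$ with a flag of submodules such that $IF^{i-1}\subset F^i$ for all $i$. For such a flag $I^iM\subset F^i$. Therefore $\nu(M)\le m$, with equality exactly when $F^i=I^iM$ for all $i$. So forgetting the flag is a proper map
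\[
g\colon\widetilde Y\to Y_m
\]
which is bijective on geometric points over $Y_m\setminus Y_{m-1}$.

On $Y_m\setminus Y_{m-1}$ the lower semicontinuous functions $\dim I^iM$ have constant sum, so each of them is locally constant. As this scheme is reduced, the $I^iM$ are subbundles on it. They define a surjective section of the separated map $g$. Thus $g$ is an isomorphism of reduced schemes outside $Y_{m-1}$, and (A3) gives
\begin{equation}\label{eq:step}
F(Y_m)\simeq F(\widetilde Y)\times_{F(g^{-1}Y_{m-1})}F(Y_{m-1})
\end{equation}
for every theory $F$ over $B$.

Now $g^{-1}Y_{m-1}$ is the preimage of $\Gr(Y_0)$ in $\Fil(Y_{m-1})$, and $\Gr(Y_0)$ is contained in both $\Gr(Y_{m-1})$ and $\Gr(Y)$. By Lemma \ref{lem:gr} and base change, both $\widetilde Y$ and $g^{-1}Y_{m-1}$ are contractible over $\Gr(Y_0)$. Hence $F(\widetilde Y)\to F(g^{-1}Y_{m-1})$ is an equivalence. By \eqref{eq:step}, so is $F(Y_m)\to F(Y_{m-1})$.
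\end{proof}

\begin{corollary}\label{cor:nil}
For $x\in X(B)$ and $m\geq1$, let $\Nil_m(x)\subset C_m(X)\times B$ be the locus of modules supported at $x$. Then $\Nil_m(x)\to B$ is contractible.
\end{corollary}

\begin{proof}
Let $I$ be the ideal of the graph of $x$. Then $Y=\Nil_m(x)$ is the closed subset where $I^mM=0$. On $Y_0$ the ring $R$ acts by scalars through $x$, so $Y_0=B_{\mathrm{red}}$.
\end{proof}

Theorem \ref{thm:artin} is the case where $R$ is Artinian local and $B=\Spec k$.

\subsection{Cohomology of the Fibers}
We return to a quasi-projective $X$.

\begin{proposition}\label{prop:fiber}
Let $z\in Q(k)$. Suppose that the support of the cycle $z$ is $Z(\bar k)$, where $Z\subset X$ is a closed subscheme, finite \'etale of degree $r$ over $k$. Then for each $J\subset[n]$ not containing $r$, the map
\[
S_{J\cup\{r\}}(X)_z\to S_J(X)_z
\]
is a weak equivalence over $k$. Consequently, for every theory $F$ over $k$,
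\[
F(C_n(X)_z)\simeq\lim_{J\ne\emptyset}F(S_J(X)_z).
\]
\end{proposition}

\begin{proof}
We may assume that $X$ is affine. For any nonempty $J'$, consider a point of $S_{J'}(X)_z$ with values in a reduced scheme $B$, and put $A=A_{\min J'}$. Since $\Spec A$ is reduced, $x$ factors through $Z$. The resulting map $\Spec A\to Z\times B$ is finite \'etale and surjective. So $\min J'\ge r$, and $\cO_Z\otimes\cO_B$ is an \'etale subalgebra of $A$ of rank $r$, equal to $A$ if $\min J'=r$.

Suppose that $J\ne\emptyset$. If $\min J<r$, both schemes in the statement are empty. If $\min J>r$, the previous paragraph shows that the map is bijective on points with values in reduced schemes. It is then an isomorphism on reductions.

Suppose that $J=\emptyset$. Apply Proposition \ref{prop:nil} to $Y=C_n(X)_z$ and the ideal of $Z$. A point of $Y_0$ with values in a reduced scheme $B$ is a homomorphism $\cO_Z\otimes\cO_B\to\Mn(\cO_B)$ with support cycle $z$. It is injective on geometric fibers, so it identifies $\cO_Z\otimes\cO_B$ with an \'etale subalgebra of rank $r$. Hence $Y_0$ is the reduction of $S_{\{r\}}(X)_z$, as required.

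The last assertion holds because a cube is a limit diagram as soon as all its edges in one direction are equivalences.
\end{proof}

\subsection{Colliding Points}
Fix positive integers $\mathbf m=(m_1,\dots,m_r)$ with sum $n$, and let $\underline r$ be the disjoint union of $r$ copies of $\Spec k$. Let $D_J^{\mathbf m}$, or simply $D_J$, be the open and closed subscheme of $S_J(\underline r)$ lying over the cycle $\sum m_i[i]$. These schemes are smooth, and
\begin{equation}\label{eq:D}
D_\emptyset=\GL_n\big/\textstyle\prod_i\GL_{m_i},\qquad D_{\{n\}}=\GL_n\big/\prod_i\N_{m_i}.
\end{equation}

Let $B$ be a reduced scheme and let $x_1,\dots,x_r\in X(B)$. Regard $B$ as a $Q$-scheme through $\sum m_i[x_i]$, and let $\partial B\subset B$ be the closed subset where two of the $x_i$ agree. Pushing forward along $\underline r\times B\to X\times B$ gives a map of cubes $\phi_J\colon D_J\times B\to S_J(X)_B$.

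\begin{proposition}\label{prop:excision}
For every $J\subset[n]$, every cohomology theory over $B$ sends
\[
\begin{tikzcd}
D_J\times\partial B\ar[r]\ar[d]& D_J\times B\ar[d,"\phi_J"]\\
S_J(X)_{\partial B}\ar[r]& S_J(X)_B
\end{tikzcd}
\]
to a cartesian square.
\end{proposition}

\begin{proof}
First let $J\ne\emptyset$. The source of $\phi_J$ is finite \'etale over $S_J(\Spec k)\times B$, and its target is separated over the same scheme. So $\phi_J$ is finite. Outside $\partial B$, the map $\underline r\times B\to X\times B$ is a closed immersion. For a point of $S_J(X)_{B\setminus\partial B}$ with values in a reduced scheme, the map from $\Spec A_{\min J}$ to $X\times B$ factors uniquely through it. Hence $\phi_J$ is an isomorphism on reductions outside $\partial B$, and (A3) applies.

The map $\phi_\emptyset$ need not be proper. We factor it as a weak equivalence followed by a proper map. By (A2) the claim is local on $B$, so we may assume that $B$ and $X$ are affine. Take flags with $\dim\gr^i=m_i$, and let
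\[
\widetilde C\subset\Fil(C_n(X)\times B)
\]
be the closed subset where $\gr^i$ is supported at $x_i$ for every $i$. Forgetting the flag is a proper map $g\colon\widetilde C\to C_n(X)_B$.

Outside $\partial B$ the ideals of the graphs of the $x_i$ are pairwise comaximal. So the universal module on the reduction of $C_n(X)_{B\setminus\partial B}$ splits as $\bigoplus M_i$, with $M_i$ locally free of rank $m_i$ and supported at $x_i$. At each geometric point the only admissible flag is $F^i=\bigoplus_{j>i}M_j$. This flag defines a surjective section of $g$, so $g$ is an isomorphism on reductions outside $\partial B$. By (A3), the proposition holds with $\widetilde C$ in place of $D_\emptyset\times B$.

Sending a decomposition $(V_i)$ to the flag $F^i=\bigoplus_{j>i}V_j$ lifts $\phi_\emptyset$ to a map
\[
\psi\colon D_\emptyset\times B\to\widetilde C
\]
over $\Fl\times B$. Its source is contractible over $\Fl\times B$, being a Zariski locally trivial bundle of affine spaces. By Lemma \ref{lem:gr}, its target is contractible over the closed subset of $\Gr\times B$ where each $\gr^i$ is supported at $x_i$. Locally on $\Fl$, that subset is the pullback of
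\[
\Nil_{m_1}(x_1)\times_B\dots\times_B\Nil_{m_r}(x_r),
\]
so it is contractible over $\Fl\times B$ by Corollary \ref{cor:nil}. Therefore $\psi$ is a weak equivalence over $B$. By (b), so is its restriction to $\partial B$, and the proposition follows.
\end{proof}

\subsection{Reduction to Finite Sets}

\begin{theorem}\label{thm:reduction}
Let $F$ be a cohomology theory over $Q$ satisfying \textup{(A4)}, and let $\cJ$ be a collection of nonempty subsets of $[n]$. Suppose that
\begin{equation}\label{eq:hyp}
F(D^{\mathbf m}_\emptyset\times B)\to\lim_{J\in\cJ}F(D_J^{\mathbf m}\times B)
\end{equation}
is an equivalence for all $\mathbf m$ and all $Q$-schemes $B$. Then for all $Q$-schemes $B$ so is
\begin{equation}\label{eq:concl}
F(C_n(X)_B)\to\lim_{J\in\cJ}F(S_J(X)_B).
\end{equation}
\end{theorem}

\begin{proof}
Call $B$ \emph{good} if \eqref{eq:concl} is an equivalence. As functors of $B$, both sides satisfy (A1)--(A4). Call $B$ \emph{split} if the map to $Q$ lifts to $X^n$ on each integral closed subscheme of $B$.

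\emph{Step 1: split schemes are good.} By Noetherian induction we may assume that $B$ is reduced and that its proper closed subsets are good. If $B$ is the union of two proper closed subsets, apply (A3) to the inclusion of one of them. So let $B$ be integral, and choose a lift $(y_1,\dots,y_n)\in X^n(B)$. Let $x_1,\dots,x_r$ be the distinct morphisms among the $y_j$, with multiplicities $m_1,\dots,m_r$. Then $\partial B\ne B$, so $\partial B$ is good. By Proposition \ref{prop:excision}, the map \eqref{eq:concl} for $B$ is the fiber product of three maps: \eqref{eq:concl} for $\partial B$, and \eqref{eq:hyp} for $B$ and for $\partial B$. All three are equivalences.

\emph{Step 2: all $Q$-schemes are good.} By (A2) we may assume that $X$ is closed in $\A^d$, with coordinates $u_1,\dots,u_d$. The polynomials
\begin{equation}\label{eq:chi}
\chi_a(t)=\prod_{j=1}^n\bigl(t-u_a(y_j)\bigr),\qquad 1\le a\le d,
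\end{equation}
are symmetric in $(y_j)\in X^n$, so their coefficients are functions on $Q$.

Suppose that every $\chi_a$ is a product of monic linear factors over $\cO(B)$. We claim that $B$ is split. Indeed, we may take $B$ integral. Write the cycle at its geometric generic point as $\sum[y_j]$. Each coordinate of $y_j$ is a root of some $\chi_a$, so it lies in $\cO(B)$. Thus $y_j\in X(B)$. The map $\sum[y_j]\colon B\to Q$ agrees with the given one generically, hence everywhere.

For arbitrary $B$, adjoin the roots of the $\chi_a$ one at a time. This gives a tower $B_N\to\dots\to B_0=B$ of finite free surjections of degree at most $n$, such that all $B_N$-schemes are split and therefore good. Suppose that all $B_{i+1}$-schemes are good, and let $B'$ be a $B_i$-scheme. The terms of the \v{C}ech nerve of $B'\times_{B_i}B_{i+1}\to B'$ are $B_{i+1}$-schemes, so $B'$ is good by (A4). Descending induction on $i$ finishes the proof.
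\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Let $\cJ$ consist of all nonempty subsets. Proposition \ref{prop:fiber}, applied to the scheme $\underline r$ and the theory $F(-\times B)$, shows that \eqref{eq:hyp} is an equivalence. Now take $B=Q$ in \eqref{eq:concl}.

The functor $Y\mapsto R\Gamma(Y_{\bar k},\Z/\ell^a)$ satisfies (A1)--(A4). These are homotopy invariance, Mayer--Vietoris, proper base change and cohomological descent for proper surjections \cite{SGA4}. The axioms pass to the limit over $a$. The spectral sequence is the usual one for a limit over a punctured cube.
\end{proof}

\begin{corollary}\label{cor:sigma}
Let $F$ be a cohomology theory over $Q$ satisfying \textup{(A4)}. Suppose that $F(Y)\to F(Y\times\GL_m/\N_m)$ is an equivalence for all $Q$-schemes $Y$ and all $m\le n$. Then $F(\sigma)$ is an equivalence.
\end{corollary}

\begin{proof}
Take $\cJ=\{\{n\}\}$. Torsors under $\prod\GL_{m_i}$ are Zariski locally trivial. So by \eqref{eq:D}, the map $D_{\{n\}}\to D_\emptyset$ is a Zariski locally trivial bundle with fiber $\prod_i\GL_{m_i}/\N_{m_i}$. The assumption and (A2) show that \eqref{eq:hyp} is an equivalence.
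\end{proof}

\begin{remark}\label{rem:A4}
Theorem \ref{thm:cube} is false without (A4). Let $p\ne2$, $X=\A^1$ and $n=2$, and let $\delta\in\cO(Q)$ be the discriminant. Let $F(Y)$ be a point if, at every point of $Y$ with values in a discrete valuation ring, $\delta$ is zero or has even valuation. Let $F(Y)$ be empty otherwise. Axioms (A1) and (A2) are clear, and (A3) follows from the valuative criterion. An element of an \'etale subalgebra becomes diagonalizable over an unramified extension, so $F(S_J(X))$ is a point for $J\neq\emptyset$. But the companion matrix of $t^2-s$ over $k[[s]]$ shows that $F(C_2(X))$ is empty.
\end{remark}

\section{Cohomology and combinatorics}\label{sec:comb}

For a ring $\Lambda$, let $H_m=\Lambda[c_1,\dots,c_m]/(e_1,\dots,e_m)$ be the coinvariant algebra, where the $e_i$ are the elementary symmetric polynomials. The space $\GL_m/\T_m$ is a bundle of affine spaces over the flag variety. Its cohomology ring and its Chow ring are both $H_m$, with $\fS_m$ permuting the Chern classes $c_i$ of the tautological line bundles. If $m!$ is invertible in $\Lambda$, averaging shows that
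\begin{equation}\label{eq:inv}
H_m^{\fS_m}=\Lambda.
\end{equation}

\subsection{$\ell$-adic cohomology}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $k=\bar k$. We have seen that $R\Gamma(-,\Lambda)$ satisfies (A1)--(A4) for $\Lambda=\F_\ell$ and $\Z_\ell$. The same follows for $\Q_\ell$, since inverting $\ell$ commutes with finite limits and with totalizations of complexes in non-negative degrees. Suppose that $n!$ is invertible in $\Lambda$. By \eqref{eq:inv}, the quotient $\GL_m/\N_m=(\GL_m/\T_m)/\fS_m$ has the cohomology of a point for $m\le n$. The K\"unneth formula and Corollary \ref{cor:sigma} show that $\sigma^*$ is an isomorphism.

Now let $\ell\le n$. An isomorphism with $\Z_\ell$-coefficients would give one with $\F_\ell$-coefficients, so it suffices to exclude the latter. Since $\Spec k$ is a retract of $X$, the map $\GL_n/\N_n\to\Spec k$ is a retract of $\sigma$. If it were an isomorphism on $\F_\ell$-cohomology, the Leray spectral sequence would give $H^*(B\N_n,\F_\ell)=H^*(B\GL_n,\F_\ell)$, which vanishes in odd degrees. As $\N_n=\T_n\rtimes\fS_n$, the same vanishing would hold for the retract $H^*(\fS_n,\F_\ell)$. But $\ell$ divides $|\fS_n|$, so $H^i(\fS_n,\Z)$ has nonzero $\ell$-torsion for some $i>0$ \cite{Swa}. Then $H^{i-1}(\fS_n,\F_\ell)$ and $H^i(\fS_n,\F_\ell)$ are both nonzero, a contradiction.
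\end{proof}

\begin{remark}
The first half of the proof also applies to the theory sending $f\colon Y\to Q$ to $Rf_*\Lambda$. So the sheaf-theoretic comparison \cite[Theorem 2.1]{GHJW} holds for all $X$ and $k$, and it holds integrally for $\ell>n$.
\end{remark}

The formulae of \cite[Theorems 1.3 and 1.4]{GHJW} use the hypothesis on $X$ and $k$ only through the comparison theorem, so they are now unconditional. With $P_u(Y)=\sum_i\dim H^i(Y,\Q_\ell)(-u)^i$, they give the following.

\begin{corollary}
For every quasi-projective $X$ over any field,
\[
1+\sum_{n\ge1}\frac{P_u(C_n(X))}{(1-u^2)\cdots(1-u^{2n})}\,t^n=\prod_{i,j\ge0}\left(\frac1{1-u^{2i+j}t}\right)^{(-1)^j\dim H^j(X,\Q_\ell)}.
\]
\end{corollary}

\subsection{Motives}

\begin{proof}[Proof of Theorem \ref{thm:motive}]
For a possibly singular scheme $Y$, the motive $M(Y)$ is the class of the presheaf $\Lambda_{\mathrm{tr}}(Y)$ of finite correspondences from smooth schemes to $Y$. As a contravariant functor to $\DM(k,\Lambda)^{\mathrm{op}}$, it satisfies (A1)--(A3) and the K\"unneth formula; see \cite[\S4.1]{Voe}, and \cite[Chapter 5]{Kel} for $p>0$.

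Let $g\colon Y'\to Y$ be finite locally free of degree $d$, with $1\le d\le n$. Its transposed graph is a finite correspondence ${}^tg$, compatible with base change on $Y$, and $g\circ{}^tg=d$ \cite[\S9.1]{CD}. Let $Y'_\bullet$ be the \v{C}ech nerve of $g$. The transposes of the projections $Y'\times_YY'_i\to Y'_i$, divided by $d$, form a contracting homotopy of the augmented complex $\Lambda_{\mathrm{tr}}(Y'_\bullet)\to\Lambda_{\mathrm{tr}}(Y)$. This proves (A4).

If $g$ is a torsor under $\fS_m$ with $m\le n$, then $g\circ{}^tg=m!$ and ${}^tg\circ g=\sum_{w\in\fS_m}w$. Hence $M(Y)$ is the summand of coinvariants $M(Y')_{\fS_m}$.

By the projective bundle formula, $M(\GL_m/\T_m)$ is a finite sum of motives $\Lambda(i)[2i]$. These have endomorphism ring $\Lambda$, and there are no nonzero maps between them for different $i$. So the action of $\fS_m$ is determined by its action on Chow groups. Writing $H_m^i$ for the part of $H_m$ of polynomial degree $i$, we obtain an equivariant isomorphism
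\[
M(\GL_m/\T_m)\cong\bigoplus_i(H^i_m)^\vee\otimes\Lambda(i)[2i].
\]
By \eqref{eq:inv}, $M(\GL_m/\N_m)=\Lambda$. Corollary \ref{cor:sigma} now shows that $M(\sigma)$ is invertible, and so
\[
M(C_n(X))\cong\bigoplus_i\bigl(M(X)^{\otimes n}\otimes(H_n^i)^\vee\bigr)_{\fS_n}(i)[2i].
\]
The ring $\Lambda[\fS_n]$ is a product of matrix algebras over the principal ideal domain $\Lambda$. Thus $(H_n^i)^\vee$ is a direct sum of Specht modules $V_\lambda$, with the same multiplicities as over $\Q$. The multiplicity of $V_\lambda$ is the number of standard tableaux of shape $\lambda$ and major index $i$ \cite[\S4]{Sta}. Since $\mathbb S_\lambda(M)=(M^{\otimes n}\otimes V_\lambda)_{\fS_n}$ by definition, the formula follows.
\end{proof}

\subsection{Small primes}
For $\ell\le n$ we do not obtain a closed formula for the mod $\ell$ Betti numbers. Theorem \ref{thm:cube} does give two invariance properties, valid for every $\ell\ne p$.

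\begin{corollary}
If $X\to X'$ is an isomorphism on $\F_\ell$-cohomology, then so is $C_n(X)\to C_n(X')$.
\end{corollary}

\begin{proof}
By \eqref{eq:components}, the K\"unneth formula and the Hochschild--Serre spectral sequence, the same is true of $S_J(X)\to S_J(X')$ for all $J\ne\emptyset$.
\end{proof}

\begin{corollary}
Let $O$ be a strictly henselian discrete valuation ring in which $\ell$ is invertible. Let $\mathcal X$ be the complement of a relative normal crossings divisor in a smooth projective $O$-scheme, with geometric fibers $X_s$ and $X_\eta$. Then $H^*(C_n(X_s),\Z_\ell)\cong H^*(C_n(X_\eta),\Z_\ell)$.
\end{corollary}

\begin{proof}
The diagram of the $S_J(\mathcal X)$ with $J\neq\emptyset$, and the description \eqref{eq:components}, make sense over $O$. The scheme $\mathcal X^r\times\GL_n/L$ is a bundle of affine spaces over the product of $\mathcal X^r$ and a flag scheme, and this product is again a complement of the stated kind. So its cohomology with coefficients in $\Z/\ell^a$ restricts isomorphically to both geometric fibers \cite[Th.\ finitude, Appendice]{SGA45}. By Hochschild--Serre, the same holds for $S_J(\mathcal X)$. Take the limit over $J$ and $a$, and apply Theorem \ref{thm:cube} to each fiber.
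\end{proof}

Taking $\mathcal X=\Gm^d$, we find that the variety of commuting $d$-tuples in $\GL_n$ has the same $\Z_\ell$-cohomology, torsion included, in all characteristics other than $\ell$.

\section{A variant for motivic spectra}\label{sec:stable}

Without (A4) we cannot adjoin eigenvalues. We follow instead the strategy of \cite{GHJW}: we prove base change over $Q$ and then compare fibers. We use the following facts about $\SH$.
\begin{itemize}
\item It has the six operations, with proper base change and the projection formula. The functors $f_*$ preserve colimits, and $g_*\simeq g_\sharp$ for $g$ finite \'etale, compatibly with base change \cite{Ayo,CD}.
\item For $P\in\SH(B)$, the functor $(f\colon Y\to B)\mapsto f_*f^*P$ satisfies (A1)--(A3) \cite[Proposition 3.7]{Cis}.
\item Pullbacks to the residue fields of $B$ are jointly conservative \cite[Proposition B.3]{BH}. For objects on which $p>0$ acts invertibly, the residue fields may be replaced by their perfect closures \cite[Corollary 2.1.7]{EK}.
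\item Over a perfect field $\kappa$, the endomorphism ring of the unit $\one$ is the Grothendieck--Witt ring $\GW(\kappa)$ \cite{Mor}.
\end{itemize}

\subsection{Computing the stalks}
Fix $P\in\SH(Q)$ and a point $z\colon\Spec K\to Q$, where $K$ is any extension field of $k$. For $f\colon Y\to Q$ with fiber $f_z\colon Y_z\to\Spec K$, put
\[
\Delta(Y)=\operatorname{cofib}\bigl(z^*f_*f^*P\to f_{z*}f_z^*z^*P\bigr)\in\SH(K).
\]
This is a cohomology theory over $Q$ with values in a stable $\infty$-category. By proper base change it vanishes on proper $Q$-schemes.

\begin{lemma}\label{lem:frame}
Let $W$ be a finite group of order invertible in $k$. Let $Y$ be a quasi-projective $W$-scheme with a proper invariant map to $Q$. Let $\cV$ be an equivariant vector bundle of rank $n$ on $Y$ such that $W$ acts freely on the frame bundle $\Fr(\cV)$. Then $\Delta(\Fr(\cV)/W)=0$.
\end{lemma}

\begin{proof}
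We first show that for any quasi-projective $W$-scheme $Y$ with a proper invariant map to $Q$, and any equivariant line bundles $\cL_1,\dots,\cL_j$ on $Y$,
\begin{equation}\label{eq:torus}
\Delta\bigl((\cL_1^\times\times_Y\dots\times_Y\cL_j^\times)/W\bigr)=0.
\end{equation}
Here $\cL^\times$ is the complement of the zero section. For $j=0$, the quotient $Y/W$ is proper over $Q$. For $j>0$, let $Y'$ be the product of the first $j-1$ factors. By induction, applied to $Y$ and to $\mathbb P(\cL_j\oplus\cO)$, the theory $\Delta$ vanishes on $Y'/W$ and on $(Y'\times_Y\mathbb P(\cL_j\oplus\cO))/W$. The latter scheme is covered by the two open subsets $(Y'\times_Y\cL_j^{\pm1})/W$. Each is contractible over $Y'/W$, because scaling the fibers descends to the quotient. Their intersection is the scheme in \eqref{eq:torus}. Three corners of the Mayer--Vietoris square vanish, so by stability the fourth does too.

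Let $\U\subset\GL_n$ be the upper unitriangular group. The scheme $\Fr(\cV)/\U$ is the product of the torsors $\cL_i^\times$ attached to the $n$ tautological line bundles on the full flag bundle of $\cV$. By \eqref{eq:torus}, $\Delta$ vanishes on $(\Fr(\cV)/\U)/W$.

The action of $W$ on $\Fr(\cV)/\U$ is free. Indeed, suppose that $w\iota=\iota u$ for a geometric point $\iota$ of $\Fr(\cV)$ and some $u\in\U$. Then $u^{|W|}=1$. As $u$ is unipotent and $|W|$ is invertible, $u=1$, and hence $w=1$. It follows that $\Fr(\cV)/W\to(\Fr(\cV)/\U)/W$ is a $\U$-torsor. Such a torsor is trivial over affine open subsets, so it is contractible.
\end{proof}

\begin{proposition}\label{prop:bc}
If $P$ is as in Theorem \ref{thm:stable}, then $\Delta(S_J(X))=0$ for all $J\subset[n]$.
\end{proposition}

\begin{proof}
\emph{The case $J=\emptyset$.} Let $Y=\Quot_X(\cO_X^n,n)$ be the scheme of length $n$ quotients $M$ of $\cO_X^n$. It is proper over $Q$. Let $\cV$ be the bundle with fibers $\Gamma(X,M)$. Then $\Fr(\cV)$ classifies a point of $C_n(X)$ together with $n$ sections generating $M$. Forgetting these sections is a map $\Fr(\cV)\to C_n(X)$ over $Q$. It has a right inverse, which takes the given basis of $\Gamma(X,M)$ as generators. So $C_n(X)$ is a retract of $\Fr(\cV)$ over $Q$, and Lemma \ref{lem:frame} applies with $W=1$.

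\emph{Tame quotients.} Let $J\neq\emptyset$, and consider a piece $S=(X^r\times\GL_n/L)/W$ of \eqref{eq:components}. Let $W'\subset W$ be a subgroup of order invertible in $k$, and put $S'=(X^r\times\GL_n/L)/W'$. We claim that $\Delta(S')=0$.

Let $Y$ classify a point $x\in X^r$ and arbitrary subspaces $V_1,\dots,V_s\subset k^n$ of dimensions $n_1,\dots,n_s$. It is a $W$-scheme, proper over $Q$, and carries the equivariant bundle $\cV=\bigoplus_aV_a$. View a frame as an isomorphism $\iota\colon\bigoplus_aV_a\to k^n$. The map
\[
\Fr(\cV)\to X^r\times\GL_n/L,\qquad(x,(V_a),\iota)\mapsto(x,(\iota V_a))
\]
is equivariant, so $W$ acts freely on $\Fr(\cV)$. It has an equivariant section, which takes $\iota$ to be the sum of the inclusions. Hence $S'$ is a retract of $\Fr(\cV)/W'$ over $Q$, and Lemma \ref{lem:frame} proves the claim. If $n!$ is invertible in $k$, we take $W'=W$ and are done.

\emph{The case $0<p\le n$.} Now $p$ acts invertibly on $\Delta(S)$, so it is enough to show that its localization at each prime $\ell\ne p$ vanishes. All the functors involved preserve colimits, so we may assume that $P$ is $\ell$-local. Let $W'$ be a Sylow $\ell$-subgroup of $W$. Then $g\colon S'\to S$ is finite \'etale of degree $d$ prime to $\ell$. Consider the composite
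\[
\theta\colon\one_S\to g_*\one_{S'}\simeq g_\sharp\one_{S'}\to\one_S.
\]
Over the perfect closure $\kappa$ of a residue field of $S$, it is an element of $\GW(\kappa)$. This element has rank $d$, as one sees by splitting the cover. The kernel of the rank map is a nil ideal. Indeed, it is generated by the elements $\alpha=\langle a\rangle-1$, which satisfy $\alpha^2=-2\alpha$ and, in positive characteristic, $4\alpha=0$. So $\theta$ is a unit in $\GW(\kappa)\otimes\Z_{(\ell)}$.

Write $f\colon S\to Q$ for the projection. By conservativity, $\theta\otimes f^*P$ is invertible. Hence $f^*P$ is a retract of $g_*g^*f^*P$. The base change map for $f$, evaluated on $g_*g^*f^*P$, has cofiber $\Delta(S')=0$ by proper base change for $g$. It is therefore invertible on the retract $f^*P$, which means that $\Delta(S)=0$.
\end{proof}

\subsection{Comparing the fibers}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
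It suffices to check \eqref{eq:cube} after pullback along each $z\colon\Spec K\to Q$, where $K$ is a residue field of $Q$ if $n!$ is invertible in $k$, and the perfect closure of a residue field otherwise. In both cases the polynomials \eqref{eq:chi}, formed in an affine open subset containing the cycle $z$, have all their roots in the separable closure of $K$. So the support of $z$ is a Galois-stable finite set of separable points. It is therefore the set of geometric points of a closed subscheme $Z\subset X_K$ which is \'etale over $K$.

The limit in \eqref{eq:cube} is finite, so it commutes with $z^*$. By Proposition \ref{prop:bc}, the pullback of \eqref{eq:cube} is the map
\[
F_z(C_n(X_K)_z)\to\lim_{J\ne\emptyset}F_z(S_J(X_K)_z),
\]
where $F_z$ is the cohomology theory over $K$ defined by $z^*P$. This is an equivalence by Proposition \ref{prop:fiber}, applied over the ground field $K$.
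\end{proof}

The formula for $\KH$ in the introduction follows by taking $P=\mathrm{KGL}$, which represents homotopy $K$-theory and is stable under pullback \cite{Cis}.

\begin{remark}\label{rem:p}
Theorem \ref{thm:stable} can fail for $n=p$ if $p$ is not inverted. Suppose that $a\in k$ is not a $p$-th power, and let $k'=k(a^{1/p})$ and $X=\Spec k'$. The regular representation of $k'$ is a $k$-point of $C_p(X)$. So the nonzero class $a\in k^\times/p\subset\pi_1(\KH(k)/p)$ stays nonzero on $C_p(X)$. On the other hand, in an \'etale subalgebra over a reduced base, a $p$-th root of $a$ is a scalar, as can be checked after splitting the algebra. So the reductions of the $S_J(X)$ with $J\ne\emptyset$ form a diagram of $k'$-schemes. The map from $\KH(k)/p$ to $\lim_{J\neq\emptyset}\KH(S_J(X))/p$ thus factors through $\KH(k')/p$, where the class of $a$ is zero.
\end{remark}

\end{document}
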